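\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\bs}{\boldsymbol}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Nm}{Nm}

\title{On Poissonian correlations and gaps of short geometric progressions modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spacings between the residues $\lambda g,\lambda g^2,\dots,\lambda g^N$ modulo a prime $p$. We show that their gaps are asymptotically exponentially distributed for almost all $\lambda$ whenever $N\to\infty$ and $N=p^{o(1)}$. This holds for every prime $p$ and every $g$ of order at least $N$. Moreover, the correlations of any fixed order remain Poissonian for $N$ up to a fixed power of $p$.

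The same results hold for the cosets of multiplicative subgroups and, more generally, for all sets with few products. They follow from a criterion under which a power saving in the additive energy controls the correlations of all orders.
\end{abstract}

\section{Introduction and statement of results}

A natural test of whether $N$ points on the circle behave like independent random points is to examine their spacings at the scale $1/N$. For the pair correlation of dilated integer sequences there is a general theory, which goes back to Rudnick and Sarnak \cite{RS}. In particular, Aistleitner, Larcher and Lewko \cite{ALL} showed that a power saving in the additive energy gives Poissonian pair correlation for almost all dilates. The gaps between neighbouring points involve the correlations of all orders, and much less is known about them. See \cite{RZ2} for lacunary sequences and \cite{LRT} for higher correlations of monomials of large degree.

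In this article we consider the corresponding question for geometric progressions modulo a prime, that is, for the output of a multiplicative congruential generator.

Let $p$ be a prime and let $A\subseteq\FF_p$ have $N$ elements. For $\lambda\in\FF_p^*$ we consider the $N$ points $\lambda a/p\in\RR/\ZZ$, $a\in A$. Given $k\geq2$ and a bounded, compactly supported function $f$ on $\RR^{k-1}$, put $f_N(\bs x):=\sum_{\bs m\in\ZZ^{k-1}}f(N(\bs x+\bs m))$. The correlation sum of order $k$ is
\[
R_k(f,\lambda):=\frac1N\sum_{\substack{a_1,\dots,a_k\in A\\ \text{distinct}}}
f_N\left(\frac{\lambda(a_1-a_k)}p,\dots,\frac{\lambda(a_{k-1}-a_k)}p\right).
\]
Its Poissonian value, which is the limit for independent uniform points, is $\int f$. We write
\[
V_k(f,A):=\frac1{p-1}\sum_{\lambda\in\FF_p^*}\Big|R_k(f,\lambda)-\int_{\RR^{k-1}}f\Big|^2 .
\]

The spacings of $A=\{g,g^2,\dots,g^N\}$, for a primitive root $g$, were studied by Rudnick and Zaharescu \cite{RZ1}; see also Cobeli, Gonek and Zaharescu \cite{CGZ}. These results need no average over $\lambda$, but they concern long progressions. They require $N$ to exceed a power of $p$, and for the gap distribution they require $N=p^{1-o(1)}$.

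At the other extreme, if $g$ is a fixed integer and $g^N$ is much smaller than $p$, then one is dealing with a lacunary sequence as in \cite{RZ2}. This covers only $N=O(\log p)$. For larger $N$, or for unrestricted $g$, reduction modulo $p$ may create additive relations which cannot be excluded by comparing sizes.

Our main result applies to every prime and uses only that the product set $AA=\{ab:a,b\in A\}$ is small.

\begin{theorem}\label{th:corr}
For every $k\geq2$ there is a constant $c=c(k)>0$ with the following property. Let $p$ be a prime and let $A\subseteq\FF_p^*$ be a set of $N\leq p^c$ elements with $|AA|\leq N^{1+c}$. Then, for every $f\in C_c^\infty(\RR^{k-1})$,
\[
V_k(f,A)\ll_{k,f}N^{-c}.
\]
\end{theorem}

The points $\lambda a/p$ cut the circle into $N$ arcs. Let $G(x,\lambda)$ be the proportion of these arcs which are longer than $x/N$.

\begin{theorem}\label{th:gaps}
Let $p$ and $A\subseteq\FF_p^*$ vary in such a way that
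\[
N=|A|\to\infty,\qquad \frac{\log N}{\log p}\to0,\qquad \frac{\log|AA|}{\log N}\to1 .
\]
Then, for every $\eta>0$, all but $o(p)$ values of $\lambda\in\FF_p^*$ satisfy
\[
\sup_{x\geq0}\big|G(x,\lambda)-e^{-x}\big|\leq\eta .
\]
\end{theorem}

If $g$ has order at least $N$, then $A=\{g,\dots,g^N\}$ satisfies $|AA|<2N$. Both theorems therefore hold uniformly in $g$. In particular, they apply to almost all cosets of any subgroup of $\FF_p^*$ of the stated size. For any primitive root $g$, they apply to almost all blocks $g^{n+1},\dots,g^{n+N}$.

Some dilates have to be excluded. For $g=2$, $\lambda=1$ and $N=\lfloor\frac12\log_2p\rfloor$, all the points lie in $[0,p^{-1/2}]$. We also stress that our proof gives no explicit value of $c(k)$, and that it does not determine the gap distribution when $N=p^\theta$ with $0<\theta<1$ fixed.

\medskip
The proof has two parts. The first is a criterion for arbitrary sets. It involves the additive energy
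\[
E(A):=\#\{(a_1,a_2,a_3,a_4)\in A^4:a_1+a_2=a_3+a_4\}
\]
and the number of elements of $A$ which can be rational combinations, of small height, of a few given residues. More precisely, let $M_\ell(A,H)$ be the maximum, over $\theta_1,\dots,\theta_\ell\in\FF_p$, of the number of $a\in A$ for which
\begin{equation}\label{eq:span}
qa=u_1\theta_1+\dots+u_\ell\theta_\ell
\end{equation}
has a solution in integers with $0<|q|\leq H$ and $|u_1|,\dots,|u_\ell|\leq H$.

\begin{theorem}\label{th:crit}
Let $k\geq2$ and $0<\kappa\leq1$. There is an $\varepsilon=\varepsilon(k,\kappa)>0$ such that every set $A\subseteq\FF_p$ of $N\leq p^\varepsilon$ elements with
\[
E(A)\leq N^{3-\kappa}\qquad\text{and}\qquad M_{2k}(A,N^{5k})\leq N^\varepsilon
\]
satisfies $V_k(f,A)\ll_{k,\kappa,f}N^{-\varepsilon}$ for all $f\in C_c^\infty(\RR^{k-1})$.
\end{theorem}

It is important that an arbitrarily small $\kappa$ suffices for every $k$, since the sum-product theorem in $\FF_p$ supplies such a saving. The second part verifies the remaining hypothesis.

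\begin{theorem}\label{th:sparse}
Let $\ell\in\NN$, $B\geq1$ and $\varepsilon>0$. There are $c'>0$ and $N_0$ such that
\[
M_\ell(A,N^B)\leq N^\varepsilon
\]
for every set $A\subseteq\FF_p^*$ of $N$ elements with $N_0\leq N\leq p^{c'}$ and $|AA|\leq N^{1+c'}$.
\end{theorem}

In the proof we do not lift the whole of $A$ to characteristic zero. We lift only the solutions of \eqref{eq:span}, which depend on a bounded number of parameters.

The ideas behind this step are taken from earlier work. Chang \cite{Ch} bounded the number of factorisations in a generalised arithmetic progression by passing to a number field. Liftings from $\FF_p$ with control of heights were used by Bourgain, Garaev, Konyagin and Shparlinski \cite{BGKS} and by Kerr, Mello and Shparlinski \cite{KMS}. We control the heights with an ultraproduct, in the manner of Tao \cite{Tao}. Lemma \ref{lem:prod} below is the product set estimate of Bourgain, Konyagin and Shparlinski \cite{BKS}, in a form for number fields (cf.\ \cite{BGKS}). We include its proof for completeness.

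\section{Proof of Theorem \ref{th:corr}}

We deduce the theorem from Theorems \ref{th:crit} and \ref{th:sparse} and from two standard results, in which $c_0$, $C_0$ and the implied constants are positive and absolute.
\begin{itemize}
\item The sum-product theorem \cite{BKT,BGK}: if $Y\subseteq\FF_p$ and $|Y|\leq p^{1/2}$, then $|Y+Y|+|YY|\gg|Y|^{1+c_0}$.
\item The Balog--Szemer\'edi--Gowers theorem (see \cite[Chapter 2]{TV}): if $K\geq1$ and $E(A)\geq N^3/K$, then there is a set $Y\subseteq A$ with $|Y|\gg K^{-C_0}N$ and $|Y+Y|\ll K^{C_0}N$.
\end{itemize}
We may assume that $C_0\geq1$. Fix $0<\kappa\leq1/2$ so small that
\[
(1-C_0\kappa)(1+c_0)>1+C_0\kappa .
\]
Let $\varepsilon=\varepsilon(k,\kappa)$ be given by Theorem \ref{th:crit}. Let $c'$ be given by Theorem \ref{th:sparse} for $\ell=2k$, $B=5k$ and this $\varepsilon$. We put $c:=\min(\kappa,\varepsilon,c')$.

For bounded $N$ the assertion is trivial, so let $N$ be large. If $E(A)>N^{3-\kappa}$, then the two results above, with $K=N^\kappa$, yield
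\[
N^{(1-C_0\kappa)(1+c_0)}\ll|Y+Y|+|YY|\ll N^{1+C_0\kappa}+|AA|\ll N^{1+C_0\kappa},
\]
which is impossible. Hence $E(A)\leq N^{3-\kappa}$. Theorem \ref{th:sparse} gives $M_{2k}(A,N^{5k})\leq N^\varepsilon$, and the claim follows from Theorem \ref{th:crit}. \hfill$\square$

\section{Proof of Theorem \ref{th:gaps}}

This is the usual inclusion--exclusion argument. We regard $\lambda$ as a uniform random element of $\FF_p^*$. For each fixed $k$, the hypotheses of Theorem \ref{th:corr} eventually hold. Thus $R_k(f,\lambda)\to\int f$ in probability for every $f\in C_c^\infty(\RR^{k-1})$. By approximation from above and below, the same is true for indicator functions of boxes.

Fix $x>0$ and let $N>x$. For $a\in A$, let $Z(a)$ be the number of $b\in A\setminus\{a\}$ for which the fractional part of $\lambda(b-a)/p$ lies in $(0,x/N]$. The arc which starts at $\lambda a/p$ is longer than $x/N$ if and only if $Z(a)=0$. For every $j\geq1$ we have
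\[
\frac1N\sum_{a\in A}\binom{Z(a)}j=\frac1{j!}R_{j+1}\big(\mathbf 1_{(0,x]^j},\lambda\big)\longrightarrow\frac{x^j}{j!}
\]
in probability. We average the Bonferroni inequalities
\[
\sum_{j=0}^{2L+1}(-1)^j\binom{Z(a)}j\leq\mathbf 1_{\{Z(a)=0\}}\leq\sum_{j=0}^{2L}(-1)^j\binom{Z(a)}j
\]
over $a$, pass to the limit, and then let $L\to\infty$. This shows that $G(x,\lambda)\to e^{-x}$ in probability. The convergence is uniform in $x$, because $G(\cdot,\lambda)$ is monotone with values in $[0,1]$ and the limit decreases continuously from $1$ to $0$. \hfill$\square$

\section{Proof of Theorem \ref{th:crit}}

We put
\[
\delta:=\frac{\kappa}{4^{k+1}},\qquad \varepsilon:=\frac{\delta}{6k},\qquad J:=2kN^{1+\varepsilon}.
\]
Implied constants may depend on $k$, $\kappa$ and $f$. We may assume that $N$ is large, so that
\begin{equation}\label{eq:size}
(2k)!\,J^{2k}\leq N^{5k}<p .
\end{equation}

Let $\bs a\in A^s$ have distinct entries. A \emph{relation} of $\bs a$ is a vector $\bs u\in\ZZ^s$ with
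\[
\max_i|u_i|\leq J,\qquad \sum_iu_i=0\ \text{ in }\ZZ,\qquad \bs u\cdot\bs a=0\ \text{ in }\FF_p .
\]
Let $W_s$ be the number of pairs $(\bs a,\bs u)$ in which $\bs a\in A^s$ has distinct entries and $\bs u\neq\bs 0$ is a relation of $\bs a$.

\begin{lemma}\label{lem:rel}
For $2\leq s\leq2k$ we have $W_s\ll N^{s-\varepsilon}$.
\end{lemma}

\noindent\textit{Proof.}
Let $U(\bs a)\subseteq\QQ^s$ be the span of the relations of $\bs a$. We fix $r\geq1$ and consider the tuples for which $U=U(\bs a)$ has dimension $r$. Let $\Delta(U)\geq1$ be the determinant of the lattice $U\cap\ZZ^s$. This lattice has $r$ independent vectors of length $O(J)$. By Minkowski's second theorem, the number of relations of $\bs a$ is therefore
\begin{equation}\label{eq:latt}
\ll J^r/\Delta(U).
\end{equation}

For each subspace $U$ choose a set $I\subseteq\{1,\dots,s\}$ of $r$ indices such that the projection $U\to\QQ^I$ is bijective. For $i\in I$ let $\bs w^{(i)}$ be the primitive integer vector in $U$ whose $i$-th entry is positive and whose other entries in $I$ vanish. These vectors depend on $U$ only.

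Suppose that $U=U(\bs a)$. Cramer's rule, applied to $r$ independent relations of $\bs a$, gives an integer combination of them which equals $n\bs w^{(i)}$ for some integer $n\neq0$. Its non-zero entries are, up to sign, $r\times r$ minors of these relations. By \eqref{eq:size} they are at most $N^{5k}<p$ in absolute value. In particular $p\nmid n$, and we obtain
\begin{equation}\label{eq:cramer}
\bs w^{(i)}\cdot\bs a=0\ \text{ in }\FF_p,\qquad \max_l|w^{(i)}_l|\leq N^{5k}\qquad(i\in I).
\end{equation}
We distinguish two cases.

\smallskip
\textit{Case 1: $\Delta(U)>N^\delta$.} There are $O(1)$ choices for $I$ and at most $N^{s-r}$ choices for the entries $a_l$ with $l\notin I$. By \eqref{eq:cramer}, each of the other $r$ entries then has at most $M_{2k}(A,N^{5k})\leq N^\varepsilon$ possible values. In view of \eqref{eq:latt}, these tuples contribute
\[
\ll N^{s-r}N^{r\varepsilon}J^rN^{-\delta}\ll N^{s+4k\varepsilon-\delta}\leq N^{s-\varepsilon}.
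\]

\textit{Case 2: $\Delta(U)\leq N^\delta$.} The space $U$ is determined by the Pl\"ucker coordinates of a basis of $U\cap\ZZ^s$. They form an integer vector of length $\Delta(U)$ in dimension $\binom sr\leq4^k$. Hence there are $O(N^{4^k\delta})=O(N^{\kappa/4})$ such spaces.

Fix one which occurs, and fix $i\in I$. The entries of $\bs w^{(i)}$ add up to zero and the entries of $\bs a$ are distinct. So \eqref{eq:cramer} forces $\bs w^{(i)}$ to have at least three non-zero entries. Two of them have indices $l,l'\notin I$.

We choose the $s-r-2$ entries of $\bs a$ outside $I\cup\{l,l'\}$ freely. Then $(a_i,a_l,a_{l'})$ solves a fixed equation $w_1x+w_2y+w_3z=b$ with $w_1,w_2,w_3\in\FF_p^*$. Write $e(x):=\exp(2\pi\mathrm{i}x)$ and $\widehat A(\xi):=\sum_{a\in A}e(\xi a/p)$. By H\"older's inequality with exponents $2,4,4$, the number of solutions in $A^3$ is at most
\[
\frac1p\sum_{\xi\in\FF_p}\big|\widehat A(w_1\xi)\widehat A(w_2\xi)\widehat A(w_3\xi)\big|\leq N^{1/2}E(A)^{1/2}\leq N^{2-\kappa/2}.
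\]
The remaining entries of $\bs a$ are determined by \eqref{eq:cramer}. Thus at most $N^{s-r-\kappa/2}$ tuples belong to $U$. By \eqref{eq:latt}, Case 2 contributes
\[
\ll N^{\kappa/4}N^{s-r-\kappa/2}J^r\ll N^{s-\kappa/4+2k\varepsilon}\leq N^{s-\varepsilon}.
\]
Summing over $r$ proves the lemma. \hfill$\square$

\medskip
We now estimate the variance by the Fourier method of \cite{RS,RZ2}. The Poisson summation formula gives
\[
R_k(f,\lambda)=\frac1{N^k}\sum_{j_1,\dots,j_{k-1}\in\ZZ}\widehat f\Big(\frac{j_1}N,\dots,\frac{j_{k-1}}N\Big)\sum_{\bs a}e\Big(\frac{\lambda\,\bs j\cdot\bs a}p\Big).
\]
Here $\bs a\in A^k$ has distinct entries, and $\bs j\in\ZZ^k$ has last entry $j_k:=-j_1-\dots-j_{k-1}$.

The term $\bs j=\bs 0$ equals $\int f+O(1/N)$. Since $\widehat f$ decays rapidly, the terms with $\max_{i<k}|j_i|>N^{1+\varepsilon}$ contribute $O(1/N)$. We take the mean square of the sum of the other terms and extend the average to all $\lambda\in\FF_p$. Orthogonality then gives
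\begin{equation}\label{eq:var}
V_k(f,A)\ll N^{-2}+N^{-2k}T .
\end{equation}
Here $T$ counts the solutions of $\bs j\cdot\bs a=\bs j'\cdot\bs a'$ in $\FF_p$ subject to the following conditions. Each of $\bs a,\bs a'\in A^k$ has distinct entries. Each of $\bs j,\bs j'\in\ZZ^k$ is non-zero, has entries of absolute value at most $J/2$, and has entry sum zero.

Suppose that $\bs a$ and $\bs a'$ have exactly $t$ entries in common, in one of $O(1)$ possible patterns. We merge them into a tuple $\bs b$ of $2k-t$ distinct elements. Collecting coefficients in $\bs j\cdot\bs a-\bs j'\cdot\bs a'$ gives a relation $\bs u$ of $\bs b$.

If $t=0$, then $\bs u\neq\bs 0$, and $\bs u$ determines $\bs j$ and $\bs j'$. If $t\geq1$, then $\bs u$ may vanish. It still determines $k-t$ entries of $\bs j$, and hence the sum of the other $t$ entries. This leaves $O(J^{t-1})$ choices for $\bs j$, after which $\bs j'$ is determined. Lemma \ref{lem:rel} now yields
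\[
T\ll W_{2k}+\sum_{t=1}^k\big(N^{2k-t}+W_{2k-t}\big)J^{t-1}\ll N^{2k-\varepsilon}+N^{2k-1+k\varepsilon}\ll N^{2k-\varepsilon}.
\]
Together with \eqref{eq:var}, this proves the theorem. \hfill$\square$

\section{Proof of Theorem \ref{th:sparse}}

We write $S^{(m)}$ for the set of products of $m$ elements of $S$. The absolute multiplicative Weil height of an algebraic number $x$ is denoted by $\mathrm H(x)$.

\begin{lemma}\label{lem:prod}
Let $m,D\in\NN$ and $\eta>0$, and let $H$ be large in terms of these. Let $K$ be a number field of degree at most $D$, and let $S\subseteq K^*$ be a set of numbers of height at most $H$. Then
\[
|S^{(m)}|\geq H^{-\eta}|S|^m .
\]
\end{lemma}

\noindent\textit{Proof.}
Put $X:=H^D$. The terms $o(1)$ below refer to $H\to\infty$ and are uniform in $K$ and $S$. We use two elementary facts.

First, at most $D$ prime ideals lie above each rational prime. Hence, if $\tau$ is the divisor function, there are at most $\tau(n)^D$ ideals of norm $n$, and each of them has at most $\tau(n)^D$ divisors.

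Second, $K$ contains only $X^{o(1)}$ units of height at most $H^2$. Indeed, the logarithms of the absolute values of their conjugates form vectors in a cube of side $O_D(\log H)$. If two such vectors lie in the same unit cube, then the quotient of the two units is an algebraic integer of bounded degree with bounded conjugates. There are $O_D(1)$ such numbers.

Assume that $S\neq\emptyset$. For $x\in S$ write $(x)=\mf a_x\mf b_x^{-1}$ with coprime integral ideals. Both have norm at most $X$. Fix a small $\gamma>0$, and choose an ideal $\mf d$ which maximises
\[
(\Nm\mf d)^\gamma\cdot\#\{x\in S:\mf d\mid\mf b_x\}.
\]
Let $S':=\{x\in S:\mf d\mid\mf b_x\}$, and write $\mf b_x=\mf d\,\mf b_x'$ for $x\in S'$. Comparison with the unit ideal gives $|S'|\geq X^{-\gamma}|S|$. Comparison with $\mf d\mf e$ shows that an ideal $\mf e$ divides $\mf b_y'$ for at most $(\Nm\mf e)^{-\gamma}|S'|$ elements $y\in S'$.

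We apply this to the divisors $\mf e$ of $\mf a_x$. For fixed $x\in S'$, it follows that
\[
\#\{y\in S':\Nm\gcd(\mf a_x,\mf b_y')>X^\gamma\}\leq X^{-\gamma^2+o(1)}|S'| .
\]
Since $\mf a_x$ and $\mf b_x'$ are coprime, at least half of all $(x_1,\dots,x_m)\in(S')^m$ therefore satisfy
\[
\Nm\gcd(\mf a_{x_i},\mf b'_{x_j})\leq X^\gamma\qquad\text{for all }i,j .
\]
We call these tuples good.

For a good tuple put $\mf A:=\prod_i\mf a_{x_i}$ and $\mf B:=\prod_i\mf b'_{x_i}$. The ideal $\mf g:=\gcd(\mf A,\mf B)$ divides $\prod_{i,j}\gcd(\mf a_{x_i},\mf b'_{x_j})$. So its norm is at most $X^{m^2\gamma}$, and it has at most $X^{m^2\gamma+o(1)}$ possible values.

The product $x_1\cdots x_m$ determines $\mf A\mf B^{-1}$. Together with $\mf g$, it determines $\mf A$ and $\mf B$. By the first fact, there are then $X^{o(1)}$ choices for the fractional ideals $(x_i)$. By the second fact, there are $X^{o(1)}$ choices for their generators $x_i\in S$. Thus each product arises from at most $X^{m^2\gamma+o(1)}$ good tuples, and
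\[
|S^{(m)}|\geq X^{-(m^2+m)\gamma-o(1)}|S|^m .
\]
The lemma follows if $\gamma$ is small enough. \hfill$\square$

\medskip
Assume now that Theorem \ref{th:sparse} fails for some $\ell$, $B$ and $\varepsilon$. Then for every integer $n>B$ there are a prime $p_n$ and a set $A_n\subseteq\FF_{p_n}^*$ of $N_n$ elements with
\[
n\leq N_n\leq p_n^{1/n},\qquad |A_nA_n|\leq N_n^{1+1/n},\qquad M_\ell(A_n,N_n^B)>N_n^\varepsilon .
\]
So there are $\bs\theta_n\in\FF_{p_n}^\ell$ and $S_n\subseteq A_n$ with $|S_n|>N_n^\varepsilon$ such that every $a\in S_n$ has the form
\[
a=\bs v_n(a)\cdot\bs\theta_n .
\]
Here $\bs v_n(a)\in\QQ^\ell$ has entries of height at most $N_n^B$, and these are reduced modulo $p_n$. Fix an integer $m\geq4/\varepsilon$.

\begin{lemma}\label{lem:lift}
There are constants $C,D\geq1$ such that the following holds for infinitely many $n$. There are a number field $K_n$ of degree at most $D$ and an injective map $\varphi_n:S_n\to K_n^*$, with values of height at most $N_n^C$, such that
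\begin{equation}\label{eq:hom}
\prod_{i=1}^ma_i=\prod_{i=1}^mb_i\quad\Longrightarrow\quad\prod_{i=1}^m\varphi_n(a_i)=\prod_{i=1}^m\varphi_n(b_i)
\end{equation}
for all $a_i,b_i\in S_n$.
\end{lemma}

\noindent\textit{Proof.}
Fix a non-principal ultrafilter on the indices $n$. We say that a statement holds for \emph{most} $n$ if it holds on a set in the ultrafilter, and we identify sequences which agree for most $n$. We consider
\begin{itemize}
\item the field $\Omega$ of all sequences $(x_n)$ with $x_n\in\FF_{p_n}$;
\item the set $F$ of sequences of rational numbers with $\mathrm H(x_n)\leq N_n^{O(1)}$;
\item the set $\widetilde F$ of sequences of algebraic numbers of bounded degree with $\mathrm H(x_n)\leq N_n^{O(1)}$.
\end{itemize}
The bounds may depend on the sequence. Since $\mathrm H(x+y)\leq2\mathrm H(x)\mathrm H(y)$, $\mathrm H(xy)\leq\mathrm H(x)\mathrm H(y)$ and $\mathrm H(1/x)=\mathrm H(x)$, both $F$ and $\widetilde F$ are fields. The height of a root of a monic polynomial is at most twice the product of the heights of its coefficients. Hence $\widetilde F$ is algebraically closed.

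For a sequence in $F$, the denominator of $x_n$ is less than $p_n$ for most $n$, because $p_n\geq N_n^n$. Reduction modulo $p_n$ therefore defines an embedding of fields $F\to\Omega$.

Let $\bs\theta=(\theta_1,\dots,\theta_\ell)\in\Omega^\ell$ be given by the vectors $\bs\theta_n$, and put
\[
\mathcal R:=F[\theta_1,\dots,\theta_\ell]\subseteq\Omega .
\]
By Noether normalisation, the domain $\mathcal R$ is integral over a polynomial ring $F[\bs t]=F[t_1,\dots,t_h]$, where $h\geq0$. Let $\nu$ be the norm from the fraction field of $\mathcal R$ to $F(\bs t)$. The characteristic polynomial of an element $x\in\mathcal R$ has coefficients in $F[\bs t]$, since this ring is integrally closed. For $x\neq0$, it follows that $\nu(x)$ is a non-zero element of $F[\bs t]\cap x\mathcal R$.

For $\bs v\in F^\ell$, the norm $\nu(\bs v\cdot\bs\theta)$ is the determinant of a matrix over $F(\bs t)$ which depends linearly on $\bs v$. We multiply it by a fixed non-zero element of $F[\bs t]$ to clear denominators. This gives a polynomial $P(\bs v,\bs t)$ with coefficients in $F$ such that, for $\bs v\in F^\ell$,
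\begin{equation}\label{eq:norm}
\bs v\cdot\bs\theta\neq0\quad\Longrightarrow\quad 0\neq P(\bs v,\bs t)\in(\bs v\cdot\bs\theta)\mathcal R .
\end{equation}
We represent $P$ by polynomials $P_n$ of bounded degree with rational coefficients.

Let $\mathcal V_n$ consist of the vectors $\bs v_n(a)$ for $a\in S_n$ and the vectors $\bs v_n(a)-\bs v_n(b)$ for distinct $a,b\in S_n$. Then $|\mathcal V_n|\leq N_n^2$, and $\bs v\cdot\bs\theta_n\neq0$ for all $\bs v\in\mathcal V_n$. Consider the product of those polynomials $P_n(\bs v,\cdot)$, $\bs v\in\mathcal V_n$, which are not identically zero. It has degree $O(N_n^2)$. So it is non-zero at some point $\bs z_n\in\ZZ^h$ with coordinates $O(N_n^2)$. These points define an element $\bs z\in F^h$.

Since $\mathcal R$ is integral over $F[\bs t]$ and $\widetilde F$ is algebraically closed, the evaluation $\bs t\mapsto\bs z$ extends to a homomorphism of $F$-algebras $\varphi:\mathcal R\to\widetilde F$. Let the vectors $\bs\omega_n$ represent $(\varphi(\theta_1),\dots,\varphi(\theta_\ell))$, and put
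\[
K_n:=\QQ(\bs\omega_n),\qquad \varphi_n(a):=\bs v_n(a)\cdot\bs\omega_n .
\]
The bounds on degrees and heights follow from the definition of $\widetilde F$.

Suppose that \eqref{eq:hom} fails for most $n$, and choose a counterexample for each such $n$. The corresponding vectors $\bs v_n(a_i)$ and $\bs v_n(b_i)$ define elements $\bs x_i,\bs y_i\in F^\ell$. The products $\prod_i(\bs x_i\cdot\bs\theta)$ and $\prod_i(\bs y_i\cdot\bs\theta)$ are then equal in $\mathcal R$ but have different images under $\varphi$, which is absurd.

Finally, suppose that for most $n$ the map $\varphi_n$ takes the value zero or is not injective. Then for most $n$ there is a vector $\bs w_n\in\mathcal V_n$ with $\bs w_n\cdot\bs\omega_n=0$. These vectors define $\bs w\in F^\ell$ with $\bs w\cdot\bs\theta\neq0$ and $\varphi(\bs w\cdot\bs\theta)=0$. By \eqref{eq:norm}, the polynomial $P(\bs w,\cdot)$ is non-zero and vanishes at $\bs z$. Hence, for most $n$, the polynomial $P_n(\bs w_n,\cdot)$ is non-zero and vanishes at $\bs z_n$. This contradicts the choice of $\bs z_n$.

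All the assertions thus hold for most $n$, and in particular for infinitely many. \hfill$\square$

\medskip
To conclude, take a large $n$ for which Lemma \ref{lem:lift} applies. Pl\"unnecke's inequality (see \cite[Chapter 6]{TV}) states that $|AA|\leq L|A|$ implies $|A^{(m)}|\leq L^m|A|$ in any abelian group. Together with \eqref{eq:hom}, it gives
\[
|\varphi_n(S_n)^{(m)}|\leq|S_n^{(m)}|\leq|A_n^{(m)}|\leq N_n^{1+m/n}\leq N_n^2 .
\]
On the other hand, Lemma \ref{lem:prod} with $H=N_n^C$ and $\eta=1/C$ gives
\[
|\varphi_n(S_n)^{(m)}|\geq N_n^{-1}|S_n|^m>N_n^{m\varepsilon-1}\geq N_n^3 .
\]
This contradiction completes the proof. \hfill$\square$

\end{document}
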